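\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\e}{\epsilon}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{rmk}[lem]{Remark}
\numberwithin{equation}{section}

\title{Invasion times on regular graphs: sharp asymptotics for the Fisher-KPP equation on homogeneous trees, Ramanujan graphs and random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when and how a Fisher-KPP population released at one node takes over a random $(k+1)$-regular graph with $N$ nodes, for every diffusion coefficient $\alpha$. Let $\alpha_1=1/((k-1)\log k)$. For $\alpha>\alpha_1$ almost all nodes are reached at time $\log N+c+o(1)$, and for $\alpha=\alpha_1$ at time $\log N+\frac12\log\log N+c+o(1)$. In both cases the limit is a spatially constant solution, and the same holds on Ramanujan graphs of growing girth. For $\alpha<\alpha_1$ the invasion occurs around time $\frac{\log N}{s\log k}+\frac{3}{2\gamma s}\log\log N+c$, where $s$ and $\gamma$ are the speed and decay rate of the front on the tree. The limit is then a nonlinear superposition of a Poisson family of traveling waves, which gives the limiting distribution of arrival times. No regular graph is invaded earlier by more than a bounded time. The proofs rest on the position of the front on the tree up to $o(1)$ and on exact asymptotics for its total population, both of which we establish.
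\end{abstract}

\section{Introduction}
A species introduced at one location of a large transportation network will eventually occupy all of it. Two basic questions are how long this takes, and whether the locations are reached one after another or all at once. Sparse random networks look like trees near a typical node, so one hopes to read the answers off the infinite tree. The difficulty is that the invasion lasts for a time of order $\log N$. This is long enough for the population to travel around many cycles, and the instability of the empty state amplifies errors exponentially. We show that for regular networks the tree nevertheless determines the invasion with an error that tends to zero.

Let $G$ be a $(k+1)$-regular graph, $k\geq2$, with adjacency matrix $A$, Laplacian $\Delta=A-(k+1)I$ and a marked node $o$. We consider
\be u_t=\alpha\Delta u+f(u),\qquad u(0)=\delta_o. \label{eq:KPP}\ee
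Throughout, $f(u)=ug(u)$, where $g$ is Lipschitz and nonincreasing on $[0,1]$, $g(0)=1$, $g(1)=0$ and $g>0$ on $[0,1)$. Logistic growth is the case $g(u)=1-u$. The {\bf aggregate} and {\bf pointwise} behavior are measured by the total population and by the arrival times at a fixed threshold $\kappa\in(0,1)$,
\[ P_G(t)=\sum_x u_x(t),\qquad \tau_x=\inf\{t\geq 0: u_x(t)\geq\kappa\}.\]

Let $\T$ be the infinite $(k+1)$-regular tree with root $\rho$, and let $|y|$ be the distance from $y$ to $\rho$. Level $n$ has $\nu_n$ nodes, where $\nu_0=1$ and $\nu_n=(k+1)k^{n-1}$. The solution on $\T$ with data $\delta_\rho$ is $U(t,y)=U_{|y|}(t)$, where
\be\begin{aligned} U_n'&=\alpha\left(U_{n-1}-(k+1)U_n+kU_{n+1}\right)+f(U_n),\quad n\geq1,\\ U_0'&=\alpha(k+1)(U_1-U_0)+f(U_0).\end{aligned}\label{eq:tree}\ee
Its total population is $P(t)=\sum_n\nu_nU_n(t)$.

Hoffman and Holzer \cite{HH} identified two critical coefficients for (\ref{eq:tree}),
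\[ \alpha_1=\frac{1}{(k-1)\log k}<\alpha_2=\frac{1}{k+1-2\sqrt k}.\]
They proved that $U$ spreads at the linear speed $s$ for $\alpha<\alpha_2$ and tends to zero for $\alpha>\alpha_2$. They argued formally that $P$ grows at the exponential rate $s\log k$ below $\alpha_1$ and at rate one above it, and compared these predictions with simulations on Erd\H{o}s-R\'enyi graphs; see also \cite{burioni}. Recently Alvarez, Murillo-Arcila, Ponce and Pozo \cite{AMPP} placed the front on $\T$ at $st-\frac{3}{2\gamma}\log t+O(1)$, and Hu \cite{Hu} extended this to periodic reactions and non-radial data. The logarithmic delay is that of Bramson \cite{bramson}. We refer to \cite{BFRZ} for the lattice $\Z$ and to \cite{MPT,GGQ} for hyperbolic space.

All of these theorems concern infinite spaces. On finite graphs, the closest results describe other processes: cutoff for random walk on random regular and Ramanujan graphs \cite{LS,LP}, and for the contact process on random regular graphs \cite{LalleySu}. We are not aware of an earlier determination of the lower order terms in the invasion time for (\ref{eq:KPP}), or of the limiting profiles. Our results are as follows.

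\paragraph{The front and the total population on the tree}
For $\alpha<\alpha_2$ we replace the $O(1)$ error in the front position by a constant plus $o(1)$ (Theorem~\ref{thm:front}). For every $\alpha$ we then find $P(t)$ up to a factor $1+o(1)$ (Theorem~\ref{thm:pop}).

\paragraph{The invasion time}
Let $\gamma$ be the decay rate of the front. The relevant time on a graph with $N$ nodes is
\be t_N=\begin{cases}
\dfrac{\log N}{s\log k}+\dfrac{3}{2\gamma s}\log\log N+c,&\alpha<\alpha_1,\\[2mm]
\log N+\frac12\log\log N+c,&\alpha=\alpha_1,\\[1mm]
\log N+c,&\alpha>\alpha_1,
\end{cases}\label{eq:tN}\ee
with a constant $c=c(\alpha,k,f)$ given in Section~\ref{sec:finite}. The coefficient of $\log\log N$ jumps from $3/2$ to $1/2$ to $0$ as $\alpha$ crosses $\alpha_1$. No regular graph is invaded before $t_N-O(1)$ (Proposition~\ref{prop:all}).

\paragraph{Fast diffusion -- simultaneous arrival}
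For $\alpha\geq\alpha_1$, on random regular graphs and on Ramanujan graphs of growing girth, $u(t_N+\cdot)$ converges in mean to a solution of $\Theta'=f(\Theta)$. All but $o(N)$ nodes have the same arrival time up to $o(1)$ (Theorem~\ref{thm:fast}).

\paragraph{Slow diffusion -- a Poisson family of fronts}
For $\alpha<\alpha_1$, a typical node of a random regular graph is approached by fronts from infinitely many directions, whose delays form a Poisson process. The solution converges locally to their nonlinear superposition, and $\tau_x-t_N$ has a non-degenerate limit law, described in terms of the fractional part of $\log_kN$ (Theorem~\ref{thm:slow}).

\medskip
Sections~\ref{sec:front} and~\ref{sec:pop} treat the front and the population on the tree. Section~\ref{sec:finite} contains the results for finite graphs, and Section~\ref{sec:disc} some open problems. Theorem~\ref{thm:front} is proved in Appendix~\ref{sec:proof}.

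\section{Front propagation -- the position of the front on the tree}\label{sec:front}
Solutions of the nonlinear equation always take values in $[0,1]$, and we use the comparison principle without comment. Constants $C$ are independent of $t$, $n$ and $N$. The assumptions on $g$ give
\be 0\leq 1-g(v)\leq Cv,\qquad f(v)-f(w)\leq v-w\quad\text{for } v\geq w. \label{eq:f}\ee
They also give $f(\sum w_i)\leq\sum f(w_i)$ when $\sum w_i\leq1$. Hence a sum of solutions, truncated at one, is a super-solution. We call this property subadditivity.

Let $\lambda(\eta)=\alpha(e^\eta-k-1+ke^{-\eta})+1$. The linear spreading speed is $s=\min_{\eta>0}\lambda(\eta)/\eta$, and $\gamma$ denotes the minimizer, so that $\lambda(\gamma)=s\gamma$ and $\lambda'(\gamma)=s$. By \cite[Section 2.1]{HH}, $s>0$ exactly when $\alpha<\alpha_2$, and $\gamma$ is a decreasing function of $\alpha$ that equals $\log k$ at $\alpha_1$. In the rest of this section $\alpha<\alpha_2$. Set
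\[ a=\alpha e^\gamma,\qquad b=\alpha ke^{-\gamma},\qquad D=a+b,\qquad\text{so that } s=a-b.\]
We first construct the critical wave by the usual monotone iteration, in order to have its precise tail.

\begin{lem}\label{lem:wave} There is a nonincreasing solution of
\be s\phi'(\xi)+\alpha\left(\phi(\xi-1)-(k+1)\phi(\xi)+k\phi(\xi+1)\right)+f(\phi(\xi))=0\label{eq:wave}\ee
with $\phi(-\infty)=1$ and $\phi(\xi)\sim\xi e^{-\gamma\xi}$ as $\xi\to\infty$. Moreover $\phi+|\phi'|\leq C(1+\xi_+)e^{-\gamma\xi}$.
\end{lem}
\begin{proof}
For $\phi=e^{-\gamma\xi}\psi$, the left side of (\ref{eq:wave}) is $e^{-\gamma\xi}$ times
\[ a\left(\psi(\xi-1)-\psi+\psi'\right)+b\left(\psi(\xi+1)-\psi-\psi'\right)-(1-g(\phi))\psi.\]
Take $B$ large. The function $\phi^+$ equal to $1$ for $\xi\leq0$ and to $\min\{1,(\xi+B)e^{-\gamma\xi}\}$ for $\xi\geq 0$ is a nonincreasing super-solution. Let $\phi^-=(\xi-B\sqrt\xi)e^{-\gamma\xi}$ for $\xi\geq B^2$ and $\phi^-=0$ otherwise. This is a sub-solution, because for $\xi>B^2$ the expression above is at least $\frac{DB}{8}(\xi+1)^{-3/2}-C\xi^2e^{-\gamma\xi}\geq0$. Also $\phi^-\leq\phi^+$. For large $K$ the map
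\[\phi\mapsto\int_0^\infty e^{-K\tau}\left[\alpha\phi(\cdot-1)+\alpha k\phi(\cdot+1)+(K-\alpha(k+1))\phi+f(\phi)\right](\xi+s\tau)\,d\tau\]
preserves order and monotonicity. Its iterates from $\phi^+$ decrease to a fixed point $\phi\geq\phi^-$, which solves (\ref{eq:wave}). The limit $\phi(-\infty)$ is a positive zero of $f$, and the bound on $\phi'$ follows from (\ref{eq:wave}).
\end{proof}

To describe the leading edge, write
\[\zeta=n-st,\qquad z_n(t)=e^{\gamma\zeta}U_n(t),\qquad \ell(t)=\log(3+t).\]

\begin{prop}\label{prop:edge}
\begin{itemize}
\item[(i)] For every $K>0$, $\sum_{\zeta\leq K\ell(t)}(1+\zeta^2)z_n(t)\leq C_K(1+t)^{-7/5}$.
\item[(ii)] The limit $\mu=\lim_{t\to\infty}\sum_n\zeta z_n(t)$ exists and lies in $(0,\infty)$.
\item[(iii)] Let $c_*=2\mu/(D\sqrt{2\pi D})$. Then $z_n(t)=(c_*+o(1))\,\zeta t^{-3/2}e^{-\zeta^2/(2Dt)}$ as $t\to\infty$, uniformly for $\zeta/\sqrt t$ in compact subsets of $(0,\infty)$.
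\end{itemize}
\end{prop}

\begin{thm}\label{thm:front} Let $0<\alpha<\alpha_2$, and set
\[ m(t)=st-\frac{3}{2\gamma}\log t+\frac1\gamma\log c_*,\qquad \xi=n-m(t).\]
Then $\sup_{n\geq0}|U_n(t)-\phi(\xi)|\to0$ as $t\to\infty$. Furthermore, there is $\e_0>0$ such that for large $t$
\be e^{\gamma\xi}U_n(t)\leq C(1+\xi_+)\ \text{ if }\xi\leq\e_0\sqrt t,\qquad e^{\gamma\xi}U_n(t)\leq C(1+\xi_+^2)\ \text{ for all }n.\label{eq:tail}\ee
\end{thm}

The proofs of both statements are deferred to Appendix~\ref{sec:proof}.

\section{Aggregate dynamics: the total population on the tree}\label{sec:pop}
We now allow any $\alpha>0$. Since $0\leq P'\leq P$ and $\nu_n\geq k^n$, we have
\be U_n(t)\leq\min\{1,e^tk^{-n}\}.\label{eq:crude}\ee
Saturation is therefore negligible beyond the level
\[ n_*(t)=\frac{t+10\,\ell(t)}{\log k}.\]

\begin{thm}\label{thm:pop} As $t\to\infty$,
\[ P(t)\sim\begin{cases} Q(m(t))\,k^{m(t)},&\alpha<\alpha_1,\\ c_P\,t^{-1/2}e^t,&\alpha=\alpha_1,\\ c_P\,e^t,&\alpha>\alpha_1.\end{cases}\]
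Here $c_P>0$ is a constant, and $Q(m)=\frac{k+1}{k}\sum_{n\in\Z}k^{n-m}\phi(n-m)$ is positive, continuous and $1$-periodic.
\end{thm}
\begin{proof}
If $\alpha<\alpha_1$ then $\gamma>\log k$. The claim follows from Theorem~\ref{thm:front} by dominated convergence, using $U_n\leq1$ behind the front and (\ref{eq:tail}) ahead of it.

If $\alpha=\alpha_1$ then $\gamma=\log k=1/s$, so $\nu_nU_n=\frac{k+1}{k}e^tz_n$ for $n\geq1$. Since $z_n=c_*t^{-3/2}e^{\gamma\xi}U_n$, the bounds (\ref{eq:tail}) and $U_n\leq 1$ give, for small $\e$ and $t\geq t(\e)$,
\be \sum_{\zeta\leq\e\sqrt t}z_n(t)\leq C\e^2t^{-1/2}.\label{eq:inner}\ee
By Proposition~\ref{prop:edge}(i) and (ii), $\sum\zeta_+z_n$ is bounded, so the range $\zeta\geq\sqrt t/\e$ contributes at most $C\e t^{-1/2}$ to $\sum z_n$. Part (iii) covers the remaining range. Thus $\sqrt t\sum z_n\to c_*\int_0^\infty\eta e^{-\eta^2/2D}d\eta=c_*D$, and $c_P=\frac{k+1}{k}c_*D$.

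If $\alpha>\alpha_1$, let $Y$ be the random walk on $\T$ with generator $\alpha\Delta$ and $Y_0=\rho$. For $\eta>0$ we have $\alpha\Delta e^{-\eta|y|}\leq(\lambda(\eta)-1)e^{-\eta|y|}$, and so $\E e^{-\eta|Y_t|}\leq e^{(\lambda(\eta)-1)t}$. Now $\lambda(\eta)-1=-\alpha(k-1)\eta+O(\eta^2)$ and $\alpha(k-1)>1/\log k$. Markov's inequality with small $\eta$ gives
\be \Prob\left(|Y_t|\leq n_*(t)\right)\leq Ce^{-t/C}.\label{eq:LD}\ee
The function $e^{-t}P(t)$ is nonincreasing. By the Feynman-Kac formula and Jensen's inequality,
\[ e^{-t}P(t)=\E\exp\left(-\int_0^t\left[1-g(U(\tau,Y_\tau))\right]d\tau\right)\geq\exp\left(-C\int_0^\infty\E\,U(\tau,Y_\tau)\,d\tau\right).\]
The last integral is finite by (\ref{eq:crude}) and (\ref{eq:LD}).
\end{proof}

\begin{rmk} These three regimes resemble the freezing transition for polymers on trees \cite{DS}. The factor $t^{-1/2}$ parallels the Seneta-Heyde norming of the additive martingale of a branching random walk at its critical parameter \cite{AS}.
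\end{rmk}

\section{Ramanujan graphs and random regular graphs}\label{sec:finite}
Let $G$ have $N$ nodes. In (\ref{eq:tN}) we take $c=-\log c_P$ if $\alpha\geq\alpha_1$, and $c=-\frac{1}{\gamma s}\left(\log c_*+\frac32\log(s\log k)\right)$ if $\alpha<\alpha_1$. Then, locally uniformly in $t$ as $N\to\infty$,
\be \frac{P(t_N+t)}{N}\to e^t\quad(\alpha\geq\alpha_1),\qquad m(t_N+t)-\log_kN\to st\quad(\alpha<\alpha_1).\label{eq:center}\ee
We call $G$ Ramanujan if all eigenvalues of $A$ but the largest, counted with multiplicity, have modulus at most $2\sqrt k$.

\subsection{Comparison with the covering tree}
Let $\pi:\T\to G$ be a covering map with $\pi(\rho)=o$, and let $(\pi_*w)_x=\sum_{\pi(y)=x}w(y)$. Both $\pi_*$ and composition with $\pi$ commute with $\Delta$. In particular $u\circ\pi$ is a solution on $\T$ with data above $\delta_\rho$, so $U\leq u\circ\pi$. Define $\tilde u$ on $\T$ by the linear equation
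\[\tilde u_t=\alpha\Delta\tilde u+g(u\circ\pi)\tilde u,\qquad \tilde u(0)=\delta_\rho.\]
Then $\pi_*\tilde u=u$, as both solve $w_t=\alpha\Delta w+g(u)w$ with data $\delta_o$. Since $g(u\circ\pi)\leq g(U)$, we obtain
\be \tilde u\leq U\leq u\circ\pi,\qquad u\leq v:=\pi_*U,\qquad P_G(t)=\sum_y\tilde u(t,y)\leq P(t).\label{eq:cover}\ee

\begin{prop}\label{prop:all} Let $\lambda_*=s\log k$ if $\alpha<\alpha_1$ and $\lambda_*=1$ otherwise. There is $C$ such that the following hold for every $M>0$ and $N\geq N_0(M)$.
\begin{itemize}
\item[(i)] On every $(k+1)$-regular graph, at most $Ce^{-\lambda_*M}N$ nodes have $\tau_x\leq t_N-M$.
\item[(ii)] If $\alpha<\alpha_1$ and $G$ is Ramanujan, at most $Ce^{-\lambda_*M}N$ nodes have $\tau_x>t_N+M$.
\end{itemize}
\end{prop}
\begin{proof}
We have $u_x'\leq\alpha(Au)_x+u_x$. By (\ref{eq:cover}) and Theorem~\ref{thm:pop},
\[\kappa\,\#\{x:\tau_x\leq t\}\leq\sum_x\sup_{[0,t]}u_x\leq1+C\int_0^tP\leq CP(t).\]
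This and (\ref{eq:center}) give (i). For (ii), choose $\xi_0$ with $\phi(\xi_0+1)>\kappa$. Since $u_x\geq U_{d(o,x)}$, Theorem~\ref{thm:front} shows that $\tau_x\leq t_N+M$ whenever $d(o,x)\leq\log_kN+sM+\xi_0$. Nestoridi and Sarnak \cite{NS} proved that in a Ramanujan graph at most $Ck^{-r}N$ nodes lie at distance greater than $\log_kN+r$ from a given node. Take $r=sM+\xi_0$.
\end{proof}

\subsection{Fast diffusion: simultaneous arrival}
In this subsection $\alpha\geq\alpha_1$, and we consider a sequence of graphs with $N\to\infty$ such that:
\begin{itemize}
\item[(R1)] all eigenvalues of $A$ but the largest have modulus at most $2\sqrt k+O((\log N)^{-2})$;
\item[(R2)] for every $r$, the ball of radius $r$ about $o$ is eventually a tree.
\end{itemize}
Ramanujan graphs of growing girth qualify. Uniformly random $(k+1)$-regular graphs do so with probability tending to one. Indeed, they are locally trees \cite{bollobas}, and Huang and Yau \cite{HY} proved that for some $\delta>0$ their nontrivial eigenvalues have modulus at most $2\sqrt k+N^{-\delta}$ with probability tending to one.

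Let $\Theta$ be the solution of $\Theta'=f(\Theta)$ with $\Theta(t)\sim e^t$ as $t\to-\infty$. It exists because $g$ is Lipschitz. For logistic growth, $\Theta(t)=e^t/(1+e^t)$.

\begin{thm}\label{thm:fast} Let $\alpha\geq\alpha_1$ and assume (R1) and (R2). Then
\[\sup_{t\geq0}\frac1N\sum_x\left|u_x(t)-\Theta(t-t_N)\right|\to0.\]
For every $\e>0$, all but $o(N)$ nodes satisfy $|\tau_x-t_N-\Theta^{-1}(\kappa)|\leq\e$. On random regular graphs both conclusions hold in probability.
\end{thm}

The first step shows that the part of the population beyond level $n_*(t)$ is spread evenly over $G$ and meets little competition there. It uses the spectral bound for non-backtracking paths as in \cite{LP,NS}.

\begin{lem}\label{lem:spec} Let $h_n=\pi_*\mathbf 1_{\{|y|=n\}}$. For large $N$, $t\leq2\log N$ and $n>n_*(t)$,
\[\left\|\frac{h_n}{\nu_n}-\frac1N\right\|_2\leq\frac{Ce^{-t/2}}{(1+t)^4},\qquad \frac1{\nu_n}\sum_{|y|=n}v_{\pi(y)}(t)\leq\frac{P(t)}N+\frac{C}{(1+t)^3}.\]
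\end{lem}
\begin{proof}
The vector $h_n$ counts non-backtracking paths of length $n$ from $o$. It equals $k^{n/2}(\mathcal U_n-k^{-1}\mathcal U_{n-2})(A/2\sqrt k)\,\delta_o$, where $\mathcal U_n$ is the Chebyshev polynomial of the second kind, taken to be zero for $n<0$; see \cite{NS}. We have $|\mathcal U_n|\leq(n+1)e^{n\theta}$ on $[-\cosh\theta,\cosh\theta]$. So (R1) gives, with $\theta=O(1/\log N)$,
\[\|h_n-\nu_n/N\|_2\leq2(n+1)k^{n/2}e^{n\theta}.\]
The first estimate follows, since $\theta n_*(t)$ is bounded and $k^{-n_*/2}=e^{-t/2}(3+t)^{-5}$. From $v=\sum U_nh_n$ and (\ref{eq:crude}) we also get $\|v-P/N\|_2\leq C(1+t)e^{t/2}$. The average in the second estimate equals $P/N+\langle h_n/\nu_n-1/N,\,v-P/N\rangle$, and we apply the Cauchy-Schwarz inequality.
\end{proof}

The second step shows that the cycles of $G$ cost only a negligible fraction of the population. At $\alpha=\alpha_1$ the normalized mass $e^{-t}P(t)$ tends to zero, so we follow its first moment, which does not.

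\begin{lem}\label{lem:mass} Let $\delta(M)=\limsup_{N\to\infty}\sup_{t\leq t_N-M}\left(1-P_G(t)/P(t)\right)$. Then $\delta(M)\to0$ as $M\to\infty$.
\end{lem}
\begin{proof}
Let $\chi=1$ if $\alpha>\alpha_1$, and $\chi(t,y)=|y|-t/\log k$ if $\alpha=\alpha_1$. In both cases $\chi_t+\alpha\Delta\chi\geq0$, because $\Delta|y|\geq k-1$. Define
\[ I(t)=e^{-t}\sum_y\chi U,\qquad J(t)=e^{-t}\sum_y\chi\tilde u.\]
Then $I$ converges as $t\to\infty$, and
\be e^{-t}\sum_{|y|\leq n_*(t)}(1+|\chi|)U\leq C(1+t)^{-7/5}.\label{eq:low}\ee
For $\alpha=\alpha_1$ this is Proposition~\ref{prop:edge}(i) and (ii). For $\alpha>\alpha_1$ it follows from Theorem~\ref{thm:pop}, (\ref{eq:LD}) and $U(t,y)\leq e^t\Prob(Y_t=y)$. In particular $e^{-t}\sum\chi_+U$ is bounded. Summing by parts and using (\ref{eq:f}) and (\ref{eq:cover}), we find for $t\leq t_N$
\be J'\geq-e^{-t}\sum_y\chi_+U\min\{1,C\,v\circ\pi\}\geq-C(1+t)^{-7/5}-\frac{CP(t)}N.\label{eq:J}\ee
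In the last step we used (\ref{eq:low}) on the levels $n\leq n_*(t)$. On the other levels Lemma~\ref{lem:spec} applies because $\chi_+U$ is radial.

Fix $t_1$. By (R2) the set $\pi^{-1}(o)\setminus\{\rho\}$ recedes to infinity. By subadditivity, $u\circ\pi\to U$ at each node, uniformly on $[0,t_1]$. The Feynman-Kac formulas for $U$ and $\tilde u$ and dominated convergence then give $\sum(1+|\chi|)(U-\tilde u)\to0$ uniformly on $[0,t_1]$. This settles the range $t\leq t_1$ and shows that $J(t_1)\to I(t_1)$. For $t_1\leq t\leq t_N-M$, we integrate (\ref{eq:J}) and use (\ref{eq:low}) and (\ref{eq:center}) to get
\[ e^{-t}\sum_y\chi_+(U-\tilde u)\leq|I(t)-I(t_1)|+Ct_1^{-2/5}+Ce^{-M}+o(1).\]
Given $\e>0$, the right side is at most $\e^3$ once $t_1$, $M$ and then $N$ are large. For $\alpha>\alpha_1$ this says that $P-P_G\leq\e^3e^t\leq C\e^3P$. For $\alpha=\alpha_1$ we take $t_1\geq t(\e)$, and (\ref{eq:inner}) gives
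\[ P-P_G\leq\sum_{\chi\leq\e\sqrt t}U+\frac1{\e\sqrt t}\sum_y\chi_+(U-\tilde u)\leq C\e^2t^{-1/2}e^t\leq C\e^2P.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
Fix $M$ and let $t_0=t_N-M$. Split $v-P/N=\sum_n\nu_nU_n(h_n/\nu_n-1/N)$ at $n_*(t_0)$. By (\ref{eq:low}) and Lemma~\ref{lem:spec},
\[\|v(t_0)-P(t_0)/N\|_1\leq Ce^{t_0}t_0^{-7/5}+CP(t_0)\sqrt N\,e^{-t_0/2}t_0^{-4}=o(N).\]
Also $\|v-u\|_1=P-P_G$ and $P(t_0)/N\to e^{-M}$. By (\ref{eq:f}), the $l^1$ distance between two solutions grows at most like $e^{t}$. For every fixed $t\geq-M$ it follows that
\[\limsup_{N\to\infty}\frac1N\|u(t_N+t)-\Theta(t)\|_1\leq e^{t+M}\left(\delta(M)e^{-M}+|e^{-M}-\Theta(-M)|\right).\]
The right side tends to zero as $M\to\infty$. This proves convergence for each fixed $t$. The functions $u_x$ are uniformly Lipschitz, so for every $M$
\be \frac1N\sum_x\sup_{|t|\leq M}|u_x(t_N+t)-\Theta(t)|\to0.\label{eq:loc}\ee
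Uniformity over all times follows because $P_G/N$ is nondecreasing and $\Theta$ increases from $0$ to $1$. The claim on arrival times follows from (\ref{eq:loc}) and Proposition~\ref{prop:all}(i).
\end{proof}

\subsection{Slow diffusion: a Poisson family of fronts}
Now let $\alpha<\alpha_1$. We let $N\to\infty$ along a sequence for which $\log_kN-\lfloor\log_kN\rfloor\to\vartheta\in[0,1]$. Every sequence has such a subsequence.

Let $\partial\T$ be the set of rays from $\rho$, with its uniform probability measure $\sigma$. For $\omega\in\partial\T$ let $\beta_\omega(y)=|y|-2|y\wedge\omega|$, where $|y\wedge\omega|$ counts the edges shared by $\omega$ and the path from $\rho$ to $y$. Each node has one neighbor where $\beta_\omega$ is smaller by one and $k$ neighbors where it is larger by one. Hence
\[ w_{\omega,h}(t,y)=\phi\left(\beta_\omega(y)+h-st\right)\]
is an entire solution on $\T$, that is, a solution for all $t\in\R$. It is a front arriving from the direction $\omega$ with delay $h/s$, analogous to the horospheric waves of \cite{MPT}.

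For a countable set $\Pi$ of pairs $(\omega,h)$, let $u^\Pi$ be the smallest entire solution lying above all the corresponding waves, with $u^\emptyset=0$. It is the increasing limit, as $M\to\infty$, of the solutions started at time $-M$ from $\sup_\Pi w_{\omega,h}$. Superpositions of this kind were introduced in $\R^d$ by Hamel and Nadirashvili \cite{HN}. Subadditivity gives, for $\Pi'\subset\Pi$,
\be u^{\Pi'}\leq u^\Pi\leq u^{\Pi'}+\sum_{\Pi\setminus\Pi'}w_{\omega,h}.\label{eq:sub}\ee

From now on $\Pi$ is the Poisson process on $\partial\T\times(\Z-\vartheta)$ whose intensity at level $h$ is $\frac{k+1}{k}k^h\sigma$. Such processes also describe low intensity limits of Voronoi tessellations on trees; see \cite[Section 6]{IPVT} and the work of Bhupatiraju discussed there. Since $\gamma>\log k$, the sum $\sum_\Pi w_{\omega,h}(t,y)$ has finite mean.

Almost surely, $u^\Pi(\cdot,\rho)$ increases strictly from $0$ to $1$. The two limits follow from $\sup w_{\omega,h}\leq u^\Pi\leq\sum w_{\omega,h}$. For $\e>0$, minimality gives $u^\Pi(\cdot+\e)\geq u^\Pi$. Equality at one point would force equality at all earlier times by the strong maximum principle, which is impossible for a positive solution that tends to zero. Let $\tau^\Pi$ be the time at which $u^\Pi(\cdot,\rho)=\kappa$.

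\begin{thm}\label{thm:slow} Let $\alpha<\alpha_1$ and let $G$ be a uniformly random $(k+1)$-regular graph. For every $M>0$ and every bounded continuous function $F$ on $C([-M,M])$,
\be \frac1N\sum_xF\left(u_x(t_N+\cdot)\right)\to\E F\left(u^\Pi(\cdot,\rho)\right)\quad\text{in probability}.\label{eq:emp}\ee
Moreover, in probability,
\[\sup_{t\geq0}\left|\frac{P_G(t)}{N}-\E u^\Pi(t-t_N,\rho)\right|\to0,\]
and the empirical distribution of $\tau_x-t_N$ converges weakly to the law of $\tau^\Pi$. This law is not a point mass: $C^{-1}k^{-sM}\leq\Prob(\tau^\Pi\leq-M)\leq Ck^{-sM}$ for $M\geq0$.
\end{thm}

For $S\subset\T$, let $u^S$ be the solution on $\T$ with data $\mathbf 1_S$. We first show that finitely many distant sources produce the superposition of the corresponding waves.

\begin{lem}\label{lem:finite} Let $S_N=\{y_1^N,\dots,y_j^N\}$, where $y_i^N\to\omega_i$ and $|y_i^N|-\log_kN\to h_i$, and the rays $\omega_i$ are distinct. Let $\Pi'=\{(\omega_i,h_i)\}$. Then $u^{S_N}(t_N+\cdot)\to u^{\Pi'}$ locally uniformly on $\R\times\T$.
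\end{lem}
\begin{proof}
Write $w_i$ and $\beta_i$ for the functions associated with $(\omega_i,h_i)$. The solution $u^{S_N}$ lies between the maximum and the sum of the functions $U_{d(\cdot,y_i^N)}$. For fixed $y$ and large $N$ we have $d(y,y_i^N)=|y_i^N|+\beta_i(y)$. The shifted solutions are precompact, and by Theorem~\ref{thm:front} and (\ref{eq:center}) any limit $w$ is an entire solution with $\max w_i\leq w\leq\sum w_i$. It remains to show that $W=w-u^{\Pi'}\geq0$ vanishes.

Since the rays are distinct, there is $K$ such that at every node at most one index has $\beta_i<-K$. For any $\eta\in(0,\gamma)$ and $M\geq1$, Lemma~\ref{lem:wave} therefore gives
\[ W(-M)\leq\sum_iw_i(-M)-\max_iw_i(-M)\leq\sum_iw_i(-M)\mathbf 1_{\{\beta_i\geq-K\}}\leq C_\eta Me^{-\gamma sM}\sum_ie^{-\eta\beta_i}.\]
By (\ref{eq:f}), $W$ is a sub-solution of $W_t=\alpha\Delta W+W$, and $e^{\lambda(\eta)t-\eta\beta_i}$ solves this equation. Hence
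\[ W(t)\leq C_\eta Me^{-\gamma sM+\lambda(\eta)(t+M)}\sum_ie^{-\eta\beta_i}.\]
As $\lambda'(\gamma)=s>0$, we can choose $\eta<\gamma$ with $\lambda(\eta)<\lambda(\gamma)=\gamma s$. Letting $M\to\infty$ gives $W=0$.
\end{proof}

We next locate the sources seen from a typical node. We use the configuration model, in which each node has $k+1$ numbered half-edges and all half-edges are paired uniformly at random. The resulting multigraph is simple with probability bounded away from zero, and is then uniform \cite{bollobas}. So it suffices to prove (\ref{eq:emp}) in this model. The numbering determines a covering map $\pi_x$ with $\pi_x(\rho)=x$. With $S_x=\pi_x^{-1}(o)$ we have $u_x(t)=u^{S_x}(t,\rho)$. Points of $S_x$ correspond to non-backtracking paths from $x$ to $o$, and reversing these paths gives the exact identity
\be \sum_x\#\{y\in S_x:|y|=n\}=\nu_n.\label{eq:count}\ee
For $R\in\Z$ let $S_x^R=\{y\in S_x:|y|\leq\lfloor\log_kN\rfloor+R\}$ and $\Pi_R=\Pi\cap\{h\leq R-\vartheta\}$. We identify $y$ with the pair $(y,|y|-\log_kN)$. Finite sets are said to converge if their cardinalities are eventually constant and their points converge in $(\T\cup\partial\T)\times\R$. The next lemma is close to the limit law for the number of geodesics in \cite{BHOPW}, but it also records directions and longer paths.

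\begin{lem}\label{lem:poisson} Let $x$ and $x'$ be independent uniform nodes. Then $(S_x^R,S_{x'}^R)$ converges in law to two independent copies of $\Pi_R$.
\end{lem}
\begin{proof}
Let $r_1=\lfloor0.6\log_kN\rfloor$ and $r_2=\lfloor\log_kN\rfloor+R-r_1$. Pair, in breadth-first order, the half-edges at all nodes at distance less than $r_1$ from $o$. Let $\mathcal F$ be the set of unpaired half-edges at the nodes reached. If no cycle is closed then $|\mathcal F|=(k+1)k^{r_1}$. At most $(k+1)k^i$ pairings start at distance $i$. Each closes a cycle with conditional probability $O(N^{-0.4})$, and in that case lowers $|\mathcal F|$ by at most $2k^{r_1-i}$. The expected loss is $O(r_1N^{-0.4}k^{r_1})$, so $|\mathcal F|=(1-o(1))(k+1)k^{r_1}$ in probability.

With probability $1-o(1)$ the nodes $x,x'$ are distinct and have not been reached. Explore from each of them to depth $r_2$. Call a pairing a hit if it uses an element of $\mathcal F$, and do not explore beyond a hit. There are $O(N^{0.4})$ pairings, so the probability that one of them joins two nodes of this second exploration is $O(N^{-0.2})$. Given the past, each pairing is a hit with probability $(1+o(1))p$, where $p=k^{r_1}/N$ and $k^{r_2}p=O(1)$. Now mark the nodes at levels $1,\dots,r_2$ of two copies of $\T$ independently with probability $p$. The expected number of marks that descend from another mark is $O(r_2k^{r_2}p^2)=o(1)$. Thus the hits can be coupled to agree with the marks with probability $1-o(1)$.

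Continuing a hit at $y$ along a shortest path to $o$ gives a descendant of $y$ in $S_x^R$ at level $n=|y|+r_1$. Different hits give different points, and the same holds for $x'$. The expected number of marks that lead to level $n$ is $\nu_n/N$, which tends to $\frac{k+1}{k}k^h$ when $n-\log_kN\to h$. The levels below $\log_kN-K$ contribute $O(k^{-K})$ in total. By the Poisson approximation of binomial variables, we have found subsets $\hat S_x\subset S_x^R$ and $\hat S_{x'}\subset S_{x'}^R$ that converge to independent copies of $\Pi_R$. We take them to be empty if the coupling fails.

It remains to exclude other points. Fatou's lemma gives $\liminf\E|\hat S_x|\geq\E|\Pi_R|$, while (\ref{eq:count}) gives $\E|S_x^R|\to\E|\Pi_R|$. Hence $\hat S_x=S_x^R$ with probability $1-o(1)$, and likewise for $x'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
Almost surely $\Pi_R$ is finite and its rays are distinct. By Lemmas~\ref{lem:finite} and~\ref{lem:poisson} and the Skorokhod representation theorem, $u^{S_x^R}(t_N+\cdot,\rho)$ and $u^{S_{x'}^R}(t_N+\cdot,\rho)$ converge jointly in law to independent copies of $u^{\Pi_R}(\cdot,\rho)$. By subadditivity, (\ref{eq:count}) and (\ref{eq:tail}), for $R\geq0$ and large $N$,
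\[\frac1N\sum_x\sup_{|t|\leq M}\left(u^{S_x}-u^{S_x^R}\right)(t_N+t,\rho)\leq\sum_{n>\lfloor\log_kN\rfloor+R}\frac{\nu_n}{N}\sup_{|t|\leq M}U_n(t_N+t)\leq C_M\sum_{j>R}j^2k^je^{-\gamma j}.\]
This tends to zero as $R\to\infty$. By (\ref{eq:sub}), so does $\E\sup_{|t|\leq M}(u^\Pi-u^{\Pi_R})(t,\rho)$. Hence $u_x(t_N+\cdot)$ and $u_{x'}(t_N+\cdot)$ converge to independent copies of $u^\Pi(\cdot,\rho)$. The left side of (\ref{eq:emp}) therefore has the correct limiting mean and vanishing variance.

In particular $P_G(t_N+t)/N$ converges for each $t$. The convergence is uniform because $P_G$ is monotone and the limit increases continuously from $0$ to $1$. The first passage time to $\kappa$ after time $-M$ is continuous, under locally uniform convergence, at any function that increases strictly from $0$ to $1$. By Proposition~\ref{prop:all}(i), it equals $\tau_x-t_N$ except on a fraction $Ck^{-sM}$ of the nodes. Letting $M\to\infty$ gives the convergence of arrival times.

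Finally, Markov's inequality gives $\Prob(\tau^\Pi\leq-M)\leq C\sum_hk^h\phi(h+sM)\leq Ck^{-sM}$. Conversely, $\tau^\Pi\leq-M$ whenever $\Pi$ has a point with $\phi(h+sM)\geq\kappa$, an event of probability at least $C^{-1}k^{-sM}$.
\end{proof}

\subsection{Aggregate dynamics: growth before saturation}
The tree predicts the population of the network throughout the period of growth, including its polynomial and constant factors.

\begin{cor}\label{cor:growth} Let $G$ be a uniformly random $(k+1)$-regular graph. For every $\alpha>0$ and every sequence $M_N\to\infty$ with $M_N\leq t_N$,
\[\sup_{0\leq t\leq t_N-M_N}\left|\frac{P_G(t)}{P(t)}-1\right|\to0\quad\text{in probability}.\]
\end{cor}
\begin{proof}
We always have $P_G\leq P$, and for $\alpha\geq\alpha_1$ the claim is Lemma~\ref{lem:mass}. Let $\alpha<\alpha_1$, and pass to a subsequence on which $\vartheta$ exists. Let $N_n$ be the number of nodes at distance $n$ from $o$, and let $n_1=\lfloor\log_kN\rfloor-R$. Then $N^{-1}\sum_{n\leq n_1}\nu_n$ converges to a number $I$ of order $k^{-R}$. By Lemma~\ref{lem:poisson}, $N^{-1}\sum_{n\leq n_1}N_n\to1-e^{-I}$ in probability. Since $N_n\leq\nu_n$, it follows that $N_{n_1}/\nu_{n_1}\geq1-Ck^{-R}$ with probability $1-o(1)$. The ratio $N_n/\nu_n$ is nonincreasing in $n$, and $u_x\geq U_{d(o,x)}$. Hence
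\[ P_G(t)\geq(1-Ck^{-R})\sum_{n\leq n_1}\nu_nU_n(t).\]
The last sum is $(1-o(1))P(t)$ uniformly for $t\leq t_N-M_N$. For large $t$ this follows from (\ref{eq:tail}) and Theorem~\ref{thm:pop}, and for bounded $t$ from $U(t,y)\leq e^t\Prob(Y_t=y)$. Now let $R\to\infty$.
\end{proof}

\section{Discussion and open problems}\label{sec:disc}
On the infinite tree, the coefficient $\alpha_2$ separates propagation from local extinction. It plays no role in the invasion of a typical node of a finite network, where the transition is at $\alpha_1$. Below $\alpha_1$, the arrival time at a node is governed by the shortest few paths to the origin, and it varies from node to node. At and above $\alpha_1$, the population arrives along a diverging number of longer paths, and the fluctuations average out.

The monotonicity of $f(u)/u$ is needed only for the exact limits. If $f$ is any $C^2$ nonlinearity of KPP type, then $g$ lies between $\min_{v\leq u}g(v)$ and $\max_{v\geq u}g(v)$, and both of these satisfy our assumptions. By comparison, (\ref{eq:tN}) still gives the typical arrival time on random regular graphs up to a tight error.

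Our proofs use regularity through the radial symmetry of $U$, and they do not cover the Erd\H{o}s-R\'enyi graphs simulated in \cite{HH}. The number $(k-1)\log k$ is the entropy rate of the walk generated by $\Delta$ on $\T$. We expect the corresponding entropy on the Poisson Galton-Watson tree to locate the transition in that case, and the $\log\log N$ terms there remain open. It would also be of interest to find the arrival time at the last node, and to decide whether Theorem~\ref{thm:slow} holds for arithmetic Ramanujan graphs.

\appendix
\section{Proof of Theorem~\ref{thm:front}}\label{sec:proof}
The plan is that of Nolen, Roquejoffre and Ryzhik \cite{NRR} on the line: identify the solution at distance $\sqrt t$ ahead of the front, then match it to a wave. For the first step we regard the nonlinearity as a sink and use its moments, in the spirit of \cite{BBD}.

Set $U_n=z_n=0$ for $n<0$, and let $(\cL z)_n=az_{n-1}+bz_{n+1}-Dz_n$. Then (\ref{eq:tree}) becomes an equation on $\Z$,
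\[ z'=\cL z-r,\qquad r_n=(1-g(U_n))z_n+e^{-\gamma st}\left(bU_0\delta_{n,-1}-\alpha U_1\delta_{n,0}\right).\]
On bounded time intervals $U_n$ decays faster than any exponential in $n$, which justifies the summations below. Let $X$ be the walk on $\Z$ that jumps right at rate $a$ and left at rate $b$, and let $p_t(n)=\Prob(X_t=n\mid X_0=0)$. Duhamel's formula reads
\be z_n(t)=p_t(n)-\int_0^t\sum_jp_{t-\tau}(n-j)\,r_j(\tau)\,d\tau.\label{eq:duh}\ee

We need two standard estimates; see \cite[Chapters 2 and 5]{LL}. Let $\Gamma(t,\zeta)=(2\pi Dt)^{-1/2}e^{-\zeta^2/2Dt}$. On $[-\pi,\pi]$, the characteristic function of $X_t-st$ differs from $e^{-Dt\theta^2/2}$ by at most $Ct|\theta|^3e^{-t\theta^2/C}$. Fourier inversion gives, uniformly in $n$ for $t\geq1$,
\be p_t(n)=\Gamma(t,\zeta)+O(t^{-1}),\qquad p_t(n+1)-p_t(n)=\Gamma_\zeta(t,\zeta)+O(t^{-3/2}).\label{eq:LLT}\ee
Next, $\pm(X_t-st)$ are martingales with unit jumps and variance $Dt$. Started at height $d>0$, either one reaches height $\sqrt t$ before leaving $(0,\infty)$ with probability at most $(1+d)/\sqrt t$, and leaves $(0,\sqrt t)$ in expected time at most $C(1+d)\sqrt t$, for $t\geq1$. It therefore stays positive up to time $t$ with probability at most $C(1+d)/\sqrt{1+t}$. Let $q^h_{\tau,t}(j,n)$ be the probability that $X$ moves from $j$ at time $\tau$ to $n$ at time $t$ while staying in the region $\zeta>-h$. Apply the survival bound on the first third of $[\tau,t]$, and to the reversed walk on the last third, and use (\ref{eq:LLT}) on the middle third. This gives
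\be q^h_{\tau,t}(j,n)\leq C\left(1+(j-s\tau+h)_+\right)\left(1+(\zeta+h)_+\right)(1+t-\tau)^{-3/2}.\label{eq:ballot}\ee

\paragraph{Step I: a priori bounds}
\begin{lem}\label{lem:apriori} We have $\sum_nz_n(t)\to0$ as $t\to\infty$, and
\[ z_n(t)\leq\min\left\{e^{\gamma\zeta},\ C\ell(t)(\ell(t)+\zeta_+)(1+t)^{-3/2}\right\}.\]
\end{lem}
\begin{proof}
The bound $z_n\leq e^{\gamma\zeta}$ is $U_n\leq1$. Fix $t$ and let $h=4\ell(t)/\gamma$. Then $z\leq(3+t)^{-4}$ in the region $\zeta\leq-h$ at all times, while $z'\leq\cL z+\alpha e^{-\gamma s\tau}\delta_0$ everywhere at time $\tau$. Comparison in the region $\zeta>-h$ gives
\[ z_n(t)\leq q^h_{0,t}(0,n)+\alpha\int_0^te^{-\gamma s\tau}q^h_{\tau,t}(0,n)\,d\tau+(3+t)^{-4}.\]
The second bound now follows from (\ref{eq:ballot}). Summing the same inequality over $|\zeta|\leq t$ and using the survival bound gives $O(\ell(t)/\sqrt t)$. The range $\zeta<-t$ contributes an exponentially small amount. The range $\zeta>t$ contributes $O(1/t)$, by (\ref{eq:duh}), the bound $r\geq-\alpha e^{-\gamma s\tau}\delta_0$ and Chebyshev's inequality.
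\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:edge}(i) and (ii)]
For (i), use the first bound of Lemma~\ref{lem:apriori} when $\zeta\leq-4\ell(t)/\gamma$ and the second bound otherwise. The sum is $O(\ell(t)^5(1+t)^{-3/2})$. The lemma also gives
\be 1-g(U_n)\leq Ce^{-\gamma\zeta}z_n\leq Ce^{-\gamma\zeta/2}(1+t)^{-7/5}\quad\text{for }\zeta\geq0.\label{eq:kill}\ee
Combining this with (i), we obtain
\be \sum_n(1+|\zeta|)\,|r_n(t)|\leq C(1+t)^{-7/5}.\label{eq:r}\ee
Since $s=a-b$, we have $(\sum z_n)'=-\sum r_n$ and $(\sum\zeta z_n)'=-\sum\zeta r_n$. Hence $\mu$ exists and
\be \int_0^\infty\sum_jr_j(\tau)\,d\tau=1,\qquad \int_0^\infty\sum_j(j-s\tau)\,r_j(\tau)\,d\tau=-\mu.\label{eq:moments}\ee
Fix an integer $j>s$. The rate in (\ref{eq:kill}) is integrable in time and $z_j(1)>0$, so comparison in the region $\zeta>0$ gives $z_n(t)\geq C^{-1}q^0_{1,t}(j,n)$. Optional stopping gives $\sum_n\zeta q^0_{1,t}(j,n)\geq j-s$. The terms with $\zeta<0$ are negligible by (i), and therefore $\mu>0$.
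\end{proof}

\paragraph{Step II: the diffusive scale}
\begin{proof}[Proof of Proposition~\ref{prop:edge}(iii)]
Let $t\to\infty$ with $\zeta/\sqrt t\to\eta>0$. Choose an integer $n'$ with $|n'-st+\zeta|\leq1$. Then $z_{n'}(t)\leq e^{-\gamma(\zeta-1)}=o(1/t)$. Put
\[ H(\tau,j)=p_{t-\tau}(n-j)-p_{t-\tau}(n'-j).\]
The function $\Gamma$ is even in $\zeta$ and $|\Gamma_\zeta(t,\cdot)|\leq C/t$. So (\ref{eq:LLT}) gives, for $0\leq\tau\leq t$,
\be |H(\tau,j)|\leq\frac{C(1+|j-s\tau|)}{1+t-\tau}.\label{eq:H}\ee
By (\ref{eq:duh}) and the first identity in (\ref{eq:moments}),
\[ z_n-z_{n'}=\int_0^{t/2}\sum_j\left(H(0,0)-H(\tau,j)\right)r_j\,d\tau+H(0,0)\int_{t/2}^\infty\sum_jr_j\,d\tau-\int_{t/2}^t\sum_jH(\tau,j)\,r_j\,d\tau.\]
The last two terms are $O(t^{-7/5}\log t)$ by (\ref{eq:r}) and (\ref{eq:H}). For fixed $(\tau,j)$, the second estimate in (\ref{eq:LLT}) and $p'=\cL p$ give
\[ p_t(n)-p_{t-\tau}(n-j)=(j-s\tau)\Gamma_\zeta(t,\zeta)+O(t^{-3/2}),\]
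and similarly at $n'$. Hence $t(H(0,0)-H(\tau,j))\to2(j-s\tau)\Gamma_\zeta(1,\eta)$. By (\ref{eq:r}) and (\ref{eq:H}), dominated convergence applies to the first term. With (\ref{eq:moments}) we conclude that
\[ tz_n(t)\to-2\mu\Gamma_\zeta(1,\eta)=c_*\eta e^{-\eta^2/2D}.\qedhere\]
\end{proof}

\paragraph{Step III: matching with the wave}
\begin{proof}[Proof of Theorem~\ref{thm:front}]
Let $d_n=e^{\gamma\xi}(U_n-\phi(\xi))$. For $n\geq1$,
\[ d'=\cL d+\frac3{2t}d-Vd-\frac{3}{2\gamma t}e^{\gamma\xi}\phi'(\xi),\]
where $V$ is bounded, and $V\geq0$ by (\ref{eq:f}). By Lemma~\ref{lem:wave}, the last term has modulus at most $C_0(1+\xi_+)/t$. For small $\e>0$ set
\[\delta=\frac{8C_0+2}{D}\e^2,\qquad K=2+\frac1\gamma\log\frac2\delta,\qquad \hat\xi=\xi+K,\qquad R=\e\sqrt t,\qquad B=R\sin(\hat\xi/R).\]
For large $t$ we have $\hat\xi/2\leq B\leq\hat\xi$ when $1\leq\hat\xi\leq R+1$. Consider the region $2<\hat\xi<R$. There $B$ increases with $R$, and $m'\leq s$, so $B'\geq-s\cos(\hat\xi/R)$. Taylor's formula and $B\geq1$ then give
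\[ B'-\cL B\geq\frac D{R^2}\left(\frac B2-\frac16\right)\geq\frac{DB}{3\e^2t}.\]
For any $E\geq0$, the function $W=(\delta+E/t)B$ therefore satisfies
\[ W'-\cL W-\frac3{2t}W\geq\left(\frac{D}{3\e^2}-\frac52\right)\frac Wt\geq\frac{D\delta\hat\xi}{8\e^2t}\geq\frac{C_0(1+\xi_+)}t.\]

We check the boundary values. For $1\leq\hat\xi\leq2$ we have $|d|\leq e^{\gamma(2-K)}=\delta/2\leq W$. For $R\leq\hat\xi\leq R+1$, Proposition~\ref{prop:edge}(iii) gives $e^{\gamma\xi}U_n=(e^{-\e^2/2D}+o(1))\hat\xi$, while $e^{\gamma\xi}\phi(\xi)=(1+o(1))\hat\xi$. Thus $|d|\leq\e^2\hat\xi/D\leq W$ there, for all $t$ beyond some $t_\e$. Choose $E$ so that $|d|\leq W$ in the region at time $t_\e$. The comparison principle yields
\be |d_n(t)|\leq(\delta+E/t)(\xi+K)\qquad\text{for }1\leq\xi+K\leq\e\sqrt t,\quad t\geq t_\e.\label{eq:match}\ee

As $\e\to0$ we have $K\to\infty$ and $\delta K\to0$. Hence $U_n-\phi(\xi)\to0$ uniformly for bounded $\xi$. The differences $U_n-U_{n+1}$ solve a cooperative linear system with nonnegative data, so $U_n$ is nonincreasing in $n$. Since $\phi$ decreases from $1$ to $0$, the convergence is uniform in $n$. For one fixed $\e$, (\ref{eq:match}) and $U_n\leq1$ give the first bound in (\ref{eq:tail}) with $\e_0=\e/2$. For $\xi>\e_0\sqrt t$, Lemma~\ref{lem:apriori} gives $e^{\gamma\xi}U_n\leq C\ell(t)(\ell(t)+\zeta_+)\leq C\xi^2$. This proves the second bound.
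\end{proof}

\end{document}
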